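\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathrm{Var}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bo}{\mathrm{O}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{\bf A Berry--Esseen Theorem for the External Path Length\\ in Tries under an Arbitrary Source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The external path length of a trie measures the cost of radix sort. It is known to be asymptotically normal when the stored strings come from a memoryless source or a binary Markov source. We remove all assumptions on the source. For $n$ independent strings with any common distribution, the path length satisfies the Berry--Esseen inequality that would hold if the $n$ depths were independent, with an absolute constant. This gives the central limit theorem for dynamical sources, which was open. Over a finite alphabet it gives the central limit theorem whenever two strings agree in their first $k$ symbols with probability $o(k^{-4})$, and this condition cannot be relaxed to $\bo(k^{-4})$. For Markov sources and for dynamical sources with bounded distortion we determine the exact order of the rate of convergence and prove a local limit theorem.
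\end{abstract}

\section{Introduction}

We consider a trie built over $n$ independent random strings with a common distribution, called the source. Its external path length $L_n$ is the sum of the depths of the strings. These depths are identically distributed, as the typical depth $D_n$, but they are dependent.

For memoryless sources the asymptotic normality of $L_n$ goes back to Jacquet and R\'egnier \cite{JR}; see also \cite{KPS,NR,FH}. Leckey, Neininger and Szpankowski \cite{LNS13,LNS15} proved it by the contraction method for binary Markov sources with positive transition probabilities, together with $\V(L_n)=\sigma^2n\log n+\bo(n\sqrt{\log n})$. Related digital trees are treated in \cite{Leckey}. Janson \cite{Janson} proved central limit theorems for additive functionals of tries under memoryless sources, and remarked that his method should extend to other sources under suitable conditions. For the dynamical sources of Vall\'ee \cite{Vallee}, the mean of $L_n$ was found in \cite{CFV}, and a Gaussian law for $D_n$ was obtained under a tameness condition in \cite{CV}. As pointed out in \cite{LNS15}, a limit law for $L_n$ was missing for these sources. We are also not aware of any rate of convergence or local limit theorem for $L_n$ under a Markov source with memory.

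Let $\Delta_n$ be the Kolmogorov distance between the standardized $L_n$ and the standard normal distribution. Our main result, Theorem \ref{thm:main}, is that for \emph{every} source
\begin{equation}\label{intro}
\Delta_n\le C\,\frac{\E|D_n-\E D_n|^3}{\sqrt n\,\V(D_n)^{3/2}}
\end{equation}
with an absolute constant $C$. We draw two conclusions. First, over a finite alphabet $L_n$ is asymptotically normal under a sharp condition on the probability of long common prefixes (Theorem \ref{thm:finite}). No stationarity or mixing is needed. Second, $L_n$ is asymptotically normal for all irreducible finite Markov sources of positive entropy and for dynamical sources, without tameness (Theorem \ref{thm:special}). For these sources, with bounded distortion in the dynamical case, we go beyond (\ref{intro}) and show that $\Delta_n$ has the exact order $\V(L_n)^{-1/2}$. In the setting of \cite{LNS13} this reads
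\[
\Delta_n\asymp(n\log n)^{-1/2},
\]
and a local limit theorem holds as well.

The outer frame of the proof is classical. We use a Poissonized recurrence with complex intensity, as in \cite{JR,JS}, and return to fixed $n$ by Fourier inversion, as is done for occupancy problems in \cite{HJ}. What is new is that all estimates are carried out along the path of a single string and then averaged, so that the source never enters a constant. In particular, this yields an exact formula for the Poisson variance as the mean of one fixed, coercive quadratic form. The formula replaces the Mellin analysis.

\medskip\noindent{\bf Notations:}
We write $c,C$ for positive constants that may change from line to line, and $a\asymp b$ for $cb\le a\le Cb$. In Sections \ref{sec:rec}--\ref{sec:limit} all constants, including those in $\bo(\cdot)$, are absolute. By $\|\cdot\|_p$ we denote the $L_p$-norm, by $\kappa_3$ the third cumulant, by $\cN$ a standard normal variable and by $\Phi$ its distribution function. We use Esseen's inequality \cite[XVI.3]{Feller}: a distribution function $F$ with characteristic function $\varphi$ satisfies, for all $T>0$,
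\begin{equation}\label{esseen}
\sup_x|F(x)-\Phi(x)|\le C\int_{-T}^T\frac{|\varphi(u)-e^{-u^2/2}|}{|u|}\,du+\frac CT .
\end{equation}

\section{Tries and the source model}\label{sec:model}

{\bf Sources:} A source is the law of a random infinite string $\Xi$ over a finite or countable alphabet $\Sigma$. We assume that it has no atoms, since otherwise $\E L_n=\infty$. We write $w\preceq\Xi$ if the word $w$ is a prefix of $\Xi$, and put $p_w:=\Prob(w\preceq\Xi)$. Words with $p_w>0$ are called \emph{nodes}. We abbreviate $\E[Y;w]:=\E[Y\Ind_{\{w\preceq\Xi\}}]$, and let $P_k:=p_w$ for the prefix $w$ of $\Xi$ of length $k$.

\medskip\noindent
{\bf Tries:} The depth of a string in a trie is the length of its shortest prefix that is not a prefix of another stored string. For $n\ge2$ independent copies of $\Xi$, let $D_n$ be the depth of the first one and $L_n$ the sum of all depths. (The convention of \cite{LNS13} differs by a deterministic shift.) Then
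\begin{equation}\label{depthlaw}
\Prob(D_n\le k\mid\Xi)=(1-P_k)^{n-1}.
\end{equation}

\medskip\noindent
{\bf Markov and dynamical sources:} The following conditions are used only in Section \ref{sec:special}.
\begin{itemize}
\item[(Q)] On a complex disc around $s=1$ we have $\sum_{|w|=k}p_w^s=\exp(kU(s)+U_k(s))$ for all $k\ge1$. Here $U$ and $U_k$ are analytic, real for real $s$ and zero at $s=1$, the $U_k$ are uniformly bounded, and $H:=-U'(1)>0$.
\item[(R)] For some $\rho,\gamma\in(0,1)$ and all $w,v$ we have $p_{wv}\le C\rho^{|v|}p_w$ and $\sum_{a\in\Sigma}p_{wa}^\gamma\le Cp_w^\gamma$.
\item[(A)] For every nonempty node $w$ there are two letters $a$ with $p_{wa}\ge cp_w$.
\end{itemize}
Under (Q), $H$ is the entropy rate, and we put $\sigma^2:=U''(1)/H^3\ge0$.

An irreducible Markov chain on a finite alphabet that is not a deterministic cycle satisfies (Q) and (R), for any initial distribution $(\mu_i)$. Indeed, any $|\Sigma|$ consecutive transitions include one from a state with two possible successors, which gives (R). For (Q), let $e^{U(s)}$ be the analytic continuation of the Perron eigenvalue of $M(s):=(p_{ij}^s)$, and $r(s)$ that of the right eigenvector $r(1)=\Ind$. The powers of $e^{-U(s)}M(s)$ are uniformly bounded near $s=1$, also for periodic chains. Since $\Ind=r(s)+\bo(|s-1|)$, we get $\sum_{|w|=k}p_w^s=(\mu_i^s)^{\top}M(s)^{k-1}\Ind=e^{kU(s)}(1+\bo(|s-1|))$. If all $p_{ij}$ are positive, (A) holds too. For binary chains $\sigma^2$ is the constant of \cite{LNS13}.

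The dynamical sources of \cite{Vallee,CFV} code the orbits of an expanding interval map with complete analytic branches, started from a positive analytic density. They have the quasi-power property \cite{Vallee,CFV}: uniformly for complex $s$ near $1$,
\[
\sum_{|w|=k}p_w^s=\lambda(s)^kA(s)\big(1+\bo(\varrho^k)\big),\qquad\varrho<1,
\]
where $\lambda$ and $A$ are analytic and $-\lambda'(1)>0$ is the entropy. This gives (Q). If the map has bounded distortion, as it does for finite alphabets and for continued fractions, then $p_{wv}\asymp p_wp_v$. Together with (Q) this implies (R) and (A).

\section{Recursive Equations}\label{sec:rec}

In Sections \ref{sec:rec}--\ref{sec:cf} the strings form a Poisson process $\eta$ whose intensity is $\lambda>0$ times the source. Let $N$ be the number of strings and $N_v$ the number of those with prefix $v$. The \emph{mass} of $v$ is $x_v:=\lambda p_v$. Along the path of $\Xi$ we put
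\[
x_k:=\lambda P_k,\qquad d(s):=\min\{k:x_k\le s\},\qquad\tau:=d(1),\qquad D:=d(\cE),
\]
where $\cE$ is a standard exponential variable independent of $\Xi$. Thus $\{D\le k\}=\{\cE\ge x_k\}$. Given $\Xi$, the variable $D$ has the law of the depth of $\Xi$ when inserted into $\eta$.

A node is \emph{heavy} if $x_v>1$. By K\"onig's lemma there are finitely many heavy nodes. Let $\cS$ be the set of non-heavy nodes all of whose proper prefixes are heavy. The prefix of $\Xi$ in $\cS$ has length $\tau$.

A \emph{score} is a real function $f(\xi,k)$ that is monotone in $k$ for each string $\xi$. We write $f(k):=f(\Xi,k)$ and $\|f\|_p:=\|f(D)\|_p$, and always assume $\|f\|_3<\infty$. With $D_\xi$ the depth of $\xi$ in $\eta$, let
\[
W:=\sum_{\xi\in\eta}f(\xi,D_\xi),\qquad
W_v:=\sum_{\xi\in\eta,\ v\preceq\xi}f(\xi,D_\xi\vee|v|),\qquad W_v^\circ:=\sum_{a\in\Sigma}W_{va}.
\]
The variable $W_v$ depends only on the strings with prefix $v$. It is the variable $W$ of the \emph{subsource} at $v$, that is, of the source conditioned on $v$, with intensity $x_v$ and depths shifted by $|v|$. So the $W_{va}$, $a\in\Sigma$, are independent, and $W_v=W_v^\circ$ unless $N_v=1$.

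For real $\theta$ we define the tilted expectation $\E^\theta Y:=\E[Ye^{i\theta N}]/\E e^{i\theta N}$, with corresponding variance $\V^\theta$. With $z:=e^{i\theta}$ and $Z_v:=\E^\theta e^{iW_v}$ we obtain the system
\begin{equation}\label{rec}
Z_v=\Pi_v+c_v,\qquad\Pi_v:=\prod_aZ_{va}=\E^\theta e^{iW_v^\circ},\qquad
c_v:=ze^{-zx_v}\lambda\,\E\big[e^{if(|v|)}-e^{if(|v|+1)};v\big].
\end{equation}

To estimate its terms we put $F:=|f(D)|+|f(\tau)|$ and $\psi:=\E[|f(D)|^3\mid\Xi]^{1/3}$, and for $j=1,2,3$
\[
G_j(k):=e^{-x_k}|f(k+1)-f(k)|\,\big(|f(k)|+|f(k+1)|\big)^{j-1},\qquad\gamma_j(v):=\lambda\E[G_j(|v|);v].
\]

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] For $p\ge1$ we have $\E[F^p\mid\Xi]\le C_p\E[|f(D)|^p\mid\Xi]$.
\item[(b)] If $v$ is heavy or in $\cS$, then $\E|W_v|^p\le C_p(1+x_v)^{p-1}\lambda\E[|f(D)|^p;v]$. For heavy $v$ the same bound holds for $W_v^\circ$.
\item[(c)] If $h\le\tau$ is a function of $\Xi$ and $\beta\ge0$, then
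\[
\sum_{k<h}e^{\beta x_k}G_j(k)\le4\,\E\big[e^{\beta\cE}F^j\Ind_{\{D<h\}}\mid\Xi\big].
\]
In particular $\sum_{k<\tau}G_3(k)\le C\psi^3$, and $\sum_{k<\tau}e^{x_k/4}G_j(k)\le C\psi^j$ for $j=1,2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $s\mapsto f(d(s))$ is monotone. Hence $|f(D)|\ge|f(\tau)|$ on all of $\{\cE\le1\}$ or on all of $\{\cE\ge1\}$. Both events have probability at least $1/e$.

(b) Let $l=|v|$ for $W_v$, and $l=|v|+1$ for $W_v^\circ$. By H\"older's inequality and the Mecke formula, the $p$th moment is at most $\lambda\E[(1+N_v)^{p-1}|f(D\vee l)|^p;v]$, where now $D$ is the depth of $\Xi$ in $\eta$. Fixing $\Xi$ and $D$ conditions one set of strings to contain no point of $\eta$, and at most one further, disjoint set to contain some point. A Poisson variable conditioned to be positive is stochastically at most one plus the unconditioned variable. So, conditionally, $N_v$ is dominated by $1+\mathrm{Poisson}(x_v)$. Since $l\le\tau$, we have $|f(D\vee l)|\le F$, and (a) applies.

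(c) We have $e^{\beta x_k}e^{-x_k}\le\E[e^{\beta\cE}\Ind_{\{D\le k\}}\mid\Xi]$. For $D\le k\le\tau$ we have $|f(k)|\le F$, and the absolute increments of $f$ over this range sum to at most $F$. The special cases follow from (a), H\"older's inequality and $\E e^{3\cE/4}<\infty$.
\end{proof}

\section{Analysis of the Variance}\label{sec:var}

For $g\in L_2(e^{-s}ds)$ let $a:=\E g(\cE)$ and $b:=\E[(\cE-1)g(\cE)]$, and define
\[
Tg(s):=\int_s^\infty g(y)e^{-y}dy-g(s)e^{-s},\qquad Q(g):=\E g(\cE)^2-2ab+\int_0^\infty Tg(s)^2\,ds .
\]
Note that $Q(1)=1$.

\begin{prop}\label{prop:var}
If the score depends on $k$ only, then $\V(W)=\lambda\E\,Q(f\circ d)$. Moreover, for all $g$,
\begin{equation}\label{coercive}
\tfrac1{12}\E g(\cE)^2\le Q(g)\le6\,\E g(\cE)^2 .
\end{equation}
Hence $\frac1{12}\lambda\|f\|_2^2\le\V(W)\le6\lambda\|f\|_2^2$.
\end{prop}

\begin{proof}
The functions $1$ and $s-1$ are orthonormal in $L_2(e^{-s}ds)$. So $r^2:=\E g(\cE)^2-a^2-b^2\ge0$, and
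\[
Q(g)=(a-b)^2+r^2+J^2,\qquad J^2:=\int_0^\infty Tg(s)^2ds .
\]
By the Cauchy--Schwarz inequality $J^2\le4\E g(\cE)^2$, which gives the upper bound.

For the lower bound, Fubini's theorem gives $\int_0^\infty Tg(s)e^{-s}ds=\E[g(\cE)(1-2e^{-\cE})]$. The variable $1-2e^{-\cE}$ has mean $0$, variance $1/3$ and covariance $1/2$ with $\cE$. Its component orthogonal to $1$ and $\cE-1$ therefore has variance $1/12$. Thus $|b|/2\le J/\sqrt2+r/\sqrt{12}$, and $b^2\le4J^2+\frac23r^2$. It follows that
\[
a^2+b^2+r^2\le2(a-b)^2+3b^2+r^2\le12\,Q(g).
\]

Both sides of the asserted identity are quadratic forms in $f$, and both are continuous for $\|f\|_2$. (For the left side use Lemma \ref{lem:basic}(b) at the root, where monotonicity is not needed.) So it suffices to compare the bilinear forms on $f_j(k):=\Ind_{\{k\le j\}}$ and $f_l$ with $j\le l$. The score $f_j$ gives $W=\sum_{|u|=j}\Ind_{\{N_u=1\}}$. Incomparable nodes are independent, so the covariance is
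\[
\sum_{u\preceq v,\ |u|=j,\ |v|=l}x_ve^{-x_u}(1-x_ue^{-x_v})=\lambda\E\big[e^{-x_j}-x_je^{-x_j-x_l}\big].
\]
On the other side, $g=f_j\circ d=\Ind_{[x_j,\infty)}$ has $a=e^{-x_j}$, $b=x_je^{-x_j}$ and $Tg=e^{-x_j}\Ind_{[0,x_j)}$. The bilinear form of $Q$ thus equals $e^{-x_j}-(x_j+x_l)e^{-x_j-x_l}+x_le^{-x_j-x_l}$, as required.
\end{proof}

\section{Analysis of the Characteristic Function}\label{sec:cf}

Throughout this section let $B:=\lambda\|f\|_3^3$ and $B_v:=\lambda\E[|f(D)|^3;v]$. We first give an expansion for small $B$.

\begin{prop}\label{prop:local}
There is $c_0>0$ such that, for $B\le c_0$ and $\lambda\theta^2\le1$,
\[
\E^\theta e^{iW}=\exp\big(i\E^\theta W-\tfrac12\V^\theta(W)+\bo(B)\big).
\]
For every score, $|\kappa_3(W)|\le CB$.
\end{prop}

\begin{proof}
Since $\lambda\theta^2\le1$, we have $|\E^\theta Y|\le2\E|Y|$ and $|c_v|\le2\gamma_1(v)$. For $w\in\cS$, Lemma \ref{lem:basic}(b) gives $\E|W_w|^3\le CB_w$. So Taylor's formula yields
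\begin{equation}\label{light}
\log Z_w=i\E^\theta W_w-\tfrac12\V^\theta(W_w)+\bo(B_w),\qquad|\log Z_w|\le C\lambda\E[\psi;w].
\end{equation}

We claim that all heavy $v$ satisfy
\begin{equation}\label{zerofree}
|\Pi_v|\ge e^{-x_v/20},\qquad|y_v|\le1/2,\qquad\text{where }y_v:=c_v/\Pi_v .
\end{equation}
Suppose this holds for all heavy $u\succ v$. By (\ref{rec}), $\Pi_v$ is the product of the $Z_w$ over $w\in\cS$, $w\succ v$, and of the $1+y_u$ over heavy $u\succ v$. By (\ref{light}), Lemma \ref{lem:basic}(c) and H\"older's inequality, both $-\log|\Pi_v|$ and $e^{x_v/4}\gamma_1(v)$ are at most $C\lambda\E[\psi;v]\le Cx_v^{2/3}B^{1/3}$. As $x_v>1$, this gives (\ref{zerofree}) for $v$ if $c_0$ is small. The claim follows by induction, and so
\begin{equation}\label{logsum}
\E^\theta e^{iW}=\exp\Big(\sum_{w\in\cS}\log Z_w+\sum_{v\text{ heavy}}\log(1+y_v)\Big).
\end{equation}

Fix a heavy $v$. Put $h_v:=\E[f(D)^2\mid v\preceq\Xi]^{1/2}$ and $\phi_v:=x_vh_v$. Lemma \ref{lem:basic} gives $\|W_v^\circ\|_2\le C\phi_v$ and $\gamma_1(v)\le C\phi_v$. From $1/\Pi=1-(\Pi-1)+(\Pi-1)^2/\Pi$ we get
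\[
1/\Pi_v=1-i\E^\theta W_v^\circ+\bo(\phi_v^2/|\Pi_v|),\qquad1/\Pi_v^2=1+\bo(\phi_v/|\Pi_v|^2).
\]
Expanding the exponentials in (\ref{rec}) gives $c_v=c_v'+c_v''+\bo(\gamma_3(v))$. Here $c_v'$ is linear and $c_v''$ is quadratic in $f$, with $c_v'=\bo(\gamma_1(v))$ and with $c_v''$ and $c_v-c_v'$ both $\bo(\gamma_2(v))$. Inserting this into $\log(1+y)=y-y^2/2+\bo(|y|^3)$, we find
\[
\log(1+y_v)=c_v'+\big(c_v''-ic_v'\E^\theta W_v^\circ-\tfrac12c_v'^2\big)
+\bo\big(\gamma_3(v)+\gamma_2(v)\phi_v+\gamma_1(v)\phi_v^2e^{3x_v/20}\big).
\]

Let $h_*:=\sup_{v\preceq\Xi}h_v$. Along the prefixes of $\Xi$, the $h_v^2$ form a martingale, so Doob's inequality in $L_{3/2}$ gives $\|h_*\|_3\le C\|f\|_3$. By Lemma \ref{lem:basic}(c) and H\"older's inequality, the error terms sum to at most
\[
C\lambda\,\E[\psi^3+\psi^2h_*+\psi h_*^2]\le CB .
\]
Hence the exponent in (\ref{logsum}) is $A_1(f)+A_2(f)+\bo(B)$, with $A_j$ homogeneous of degree $j$. Replace $f$ by $\varepsilon f$ and let $\varepsilon\to0$. Comparison with the Taylor expansion of $\log\E^\theta e^{i\varepsilon W}$ identifies $A_1$ and $A_2$. For $\theta=0$ it also bounds $\kappa_3(W)$.
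\end{proof}

For large $B$ the characteristic function may vanish, but it still decays.

\begin{prop}\label{prop:decay}
If the score depends on $k$ only, then
\begin{align}
|\E e^{iW}|&\le\exp\big(-\lambda\|f\|_2^2/24+C\lambda\|f\|_3^3\big),\label{decay1}\\
|\E e^{i(W+\theta N)}|&\le\exp\big(-c\lambda\theta^2+C\lambda\|f\|_3\big),\qquad|\theta|\le\pi.\label{decay2}
\end{align}
\end{prop}

\begin{proof}
We use (\ref{rec}) without tilt. Let $\cT$ be a set of heavy nodes closed under taking prefixes, and let $\partial\cT$ be the set of minimal nodes outside $\cT$. Suppose that $|Z_w|\le e^{-a_w+r_w}$ on $\partial\cT$, with $0\le a_w\le x_w/4$ and $r_w\ge0$. Then
\begin{equation}\label{propagate}
|\E e^{iW}|\le\exp\Big(\sum_{w\in\partial\cT}(r_w-a_w)+\sum_{v\in\cT}e^{x_v/4}\gamma_1(v)\Big).
\end{equation}
This follows by induction towards the root. Indeed, if $|\Pi_v|\le e^{-a+r}$ with $a\le x_v/4$ and $r\ge0$, then $|Z_v|\le e^{-a+r}(1+e^{x_v/4}\gamma_1(v))$.

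For (\ref{decay2}), take all heavy nodes for $\cT$ and use the score $f+\theta$, which has the same $\gamma_1$ as $f$. For $w\in\cS$ we have $|Z_w|\le e^{-x_w(1-\cos\theta)}+C\lambda\E[\psi;w]$. So we may take $a_w=x_w(1-\cos\theta)/8$ and $r_w=C\lambda\E[\psi;w]$. Now apply (\ref{propagate}) and Lemma \ref{lem:basic}(c).

For (\ref{decay1}), let $\cT$ consist of the heavy $v$ with $B_v>c_1$, where $c_1$ is a small constant. Then $\cT$ has $M\le B/c_1$ leaves. For $w\in\partial\cT$ put $V_w:=\lambda\E[f(D\vee|w|)^2;w]$ and $a_w:=(V_w/24-C_1B_w)^+$, with $C_1$ large. Since $V_w\le Cx_w^{1/3}B_w^{2/3}\le6x_w+CB_w$, we have $a_w\le x_w/4$. Moreover $|Z_w|\le e^{-a_w}$, for the following reason. If $B_w\le c_1$, apply Propositions \ref{prop:var} and \ref{prop:local} to the subsource at $w$. If $B_w>c_1$, then $x_w\le1$, so $V_w\le CB_w$ and $a_w=0$.

Let $h$ be the length of the prefix of $\Xi$ in $\partial\cT$. In any sample, at most $M$ strings are alone in a node of $\cT$, because the nodes concerned are incomparable. For a Poisson sample of intensity $5\lambda/8$ this says $\frac58\lambda\E e^{-5x_{h-1}/8}\le M$ (if $\cT\ne\emptyset$). Hence $\lambda\E[e^{3\cE/8}\Ind_{\{D<h\}}]\le CM$. By Lemma \ref{lem:basic} and H\"older's inequality,
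\begin{gather*}
\sum_{v\in\cT}e^{x_v/4}\gamma_1(v)\le CM^{2/3}B^{1/3}\le CB,\\
\lambda\|f\|_2^2-\sum_{w\in\partial\cT}V_w\le\lambda\E[f(D)^2\Ind_{\{D<h\}}]\le CM^{1/3}B^{2/3}\le CB .
\end{gather*}
Now (\ref{propagate}) gives (\ref{decay1}).
\end{proof}

\section{Asymptotic Normality}\label{sec:limit}

Let $s_p:=\|D_n-\E D_n\|_p$ and $\Lambda:=s_3^3/(\sqrt n\,s_2^3)$. Our main result is the following.

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that, for every source and every $n\ge2$ with $0<s_2\le s_3<\infty$ and $\Lambda\le c$,
\[
c\,n\V(D_n)\le\V(L_n)\le C\,n\V(D_n)
\]
and
\[
\Delta_n=\sup_x\Big|\Prob\Big(\frac{L_n-\E L_n}{\sqrt{\V(L_n)}}\le x\Big)-\Phi(x)\Big|\le C\Lambda .
\]
\end{thm}

For $\Lambda>c$ the bound on $\Delta_n$ is trivial, so (\ref{intro}) holds whenever both sides are defined. We prove the theorem in five steps. Since $n^{-1/2}\le\Lambda\le c$, we may assume that $n$ is large and that $s_3\le n^{1/6}s_2$. We take $\lambda=n$.

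\step{Step 1. Truncation.}
By (\ref{depthlaw}) we may write $D_n=d(\cE_n)$, where $\cE_n$ is independent of $\Xi$ and $\Prob(\cE_n>s)=(1-s/n)^{n-1}$ on $[0,n]$. Let $R:=60\log n$. We raise the depth of each string to at least its value $d(R)$. This turns $L_n$ into a variable $\tilde L_n$, and the typical depths into
\[
\tilde D_n:=d(\cE_n\wedge R),\qquad\tilde D:=d(\cE\wedge R).
\]
As in Lemma \ref{lem:basic}(a), $\|\tau-\E D_n\|_3\le Cs_3$. If $\tilde D_n\ne D_n$, then $\cE_n>R$ and $\tilde D_n$ lies between $D_n$ and $\tau$. So $\|\tilde D_n-D_n\|_3\le Cs_3$, and by H\"older's inequality $\|\tilde D_n-D_n\|_2\le Cn^{-10}s_3$. Hence
\begin{equation}\label{trunc}
\Prob(\tilde L_n\ne L_n)\le Cn^{-59},\qquad\|\tilde L_n-L_n\|_2\le Cn^{-8}s_2 .
\end{equation}
The density of the law of $\cE\wedge R$ with respect to that of $\cE_n\wedge R$ lies in $[1/2,2]$. So $\V(\tilde D)\asymp s_2^2$ and $\|\tilde D-\E\tilde D\|_3\le Cs_3$. We center at $\mu:=\E[(2-\cE)\tilde D]=\E\tilde D-\mathrm{Cov}(\cE,\tilde D)$. Then
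\begin{equation}\label{centre}
|\mu-\E\tilde D|\le\V(\tilde D)^{1/2},\qquad\|\tilde D-\mu\|_2\asymp s_2,\qquad\|\tilde D-\mu\|_3\le Cs_3 .
\end{equation}

Let $\cB$ be the set of minimal nodes of mass at most $R$, called \emph{blocks}. From now on $W:=\sum_{w\in\cB}W_w$, with $W_w$ formed from the score $k-\mu$. The summands are independent. Given $N=n$, the variable $W$ is distributed as $\tilde L_n-n\mu$. We apply the preceding propositions to the subsource at each block and sum over the blocks. In these sums $\lambda\|f\|_p^p$ becomes $n\|\tilde D-\mu\|_p^p$. In particular,
\[
\omega^2:=\V(W)\asymp ns_2^2 .
\]

\step{Step 2. Varying the intensity.}
Keep $W$ fixed as a function of the sample. Let $m(z)$ and $\tilde v(z)$ be its mean and variance under the intensity $zn$, and put $m:=m(1)$ and $g(s):=d(s\wedge R)-\mu$. By the Mecke formula and Proposition \ref{prop:var}, $m(z)=nz^2\E\int_0^\infty g(s)e^{-zs}ds$ and $\tilde v(z)=nz\E\,Q(g(\cdot/z))$, where
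\begin{align*}
Q(g(\cdot/z))={}&z\int_0^\infty g^2e^{-zs}ds-2z^2\int_0^\infty ge^{-zs}ds\int_0^\infty(zs-1)ge^{-zs}ds\\
&+z\int_0^\infty\Big(z\int_s^\infty g(y)e^{-zy}dy-g(s)e^{-zs}\Big)^2ds .
\end{align*}
By H\"older's inequality and (\ref{centre}), these expressions are analytic for $|z-1|<1/4$, with $|m(z)|\le Cns_3$ and $|\tilde v(z)|\le Cns_3^2$. The expectation of $Y$ under the intensity $zn$ is $e^{n(1-z)}\E[Yz^N]$. So by analytic continuation $m(e^{i\theta})=\E^\theta W$ and $\tilde v(e^{i\theta})=\V^\theta(W)$.

Our choice of $\mu$ gives $m'(1)=n\E[(2-\cE)(\tilde D-\mu)]=0$. For $z=e^{i\theta}$ with $|\theta|\le1/8$, Cauchy's estimates now yield
\begin{equation}\label{cauchy}
m(z)=m+\bo(n\theta^2s_3),\qquad\tilde v(z)=\omega^2+\tilde v'(1)(z-1)+\bo(n\theta^2s_3^2),\qquad\tilde v'(1)=\bo(ns_3^2).
\end{equation}

\step{Step 3. Depoissonization of the moments.}
By Fourier inversion,
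\begin{equation}\label{inversion}
\E[Y\mid N=n]=\int_{-\pi}^\pi\frac{\E[Ye^{i\theta(N-n)}]}{2\pi\Prob(N=n)}\,d\theta=\int_{-\pi}^\pi\E^\theta[Y]\,K(\theta)\,d\theta,
\end{equation}
where $K(\theta):=\exp(n(e^{i\theta}-1-i\theta))/(2\pi\Prob(N=n))$. We have $|K(\theta)|\le C\sqrt n\,e^{-cn\theta^2}$, $\int K=1$ and $\int(e^{i\theta}-1)K=0$.

For $j=1,2$, each term in the expansion of $W^j$ involves at most two blocks. The other blocks contribute to $\E[W^je^{i\theta N}]$ a factor of modulus at most $e^{-(n-2R)(1-\cos\theta)}$. With Lemma \ref{lem:basic}(b), the range $|\theta|>1/8$ therefore contributes $\bo(s_2^je^{-cn})$ to (\ref{inversion}) for $Y=(W-m)^j$. Inserting (\ref{cauchy}) in the remaining range, we obtain
\begin{equation}\label{moments}
\E\tilde L_n-n\mu-m=\bo(s_3),\qquad\V(\tilde L_n)=\omega^2+\bo(s_3^2).
\end{equation}
As $s_3/\omega\le C\Lambda$, this and (\ref{trunc}) prove the assertion on the variance. They also show that it suffices to bound the Kolmogorov distance between $(\tilde L_n-n\mu-m)/\omega$ and $\cN$. Let $\varphi(u)$ be the characteristic function of this variable, and write $t:=u/\omega$.

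\step{Step 4. Decay.}
There is $c_2>0$ such that
\begin{equation}\label{joint}
|\E e^{i(tW+\theta N)}|\le e^{-c(u^2+n\theta^2)}\qquad\text{for }|u|\le c_2/\Lambda,\ |\theta|\le\pi .
\end{equation}
Indeed, by (\ref{centre}) the variable $Y:=t(\tilde D-\mu)+\theta$ satisfies
\[
n\E Y^2\ge c(u^2+n\theta^2),\qquad n\E|Y|^3\le C(\Lambda|u|^3+n|\theta|^3).
\]
So (\ref{decay1}) gives (\ref{joint}) for $|\theta|\le\delta$, if $\delta$ and $c_2$ are small. For $|\theta|>\delta$ use (\ref{decay2}). Here $|t|s_3\le C\Lambda|u|\le Cc_2$ and $u^2\le c_2^2n$, so it suffices to decrease $c_2$. By (\ref{inversion}) and (\ref{joint}),
\begin{equation}\label{phidecay}
|\varphi(u)|\le Ce^{-cu^2},\qquad|u|\le c_2/\Lambda .
\end{equation}

\step{Step 5. Small frequencies.}
Let $|u|\le c_3\Lambda^{-1/3}$ with $c_3$ small. For $|\theta|\le R^{-1/2}$, Proposition \ref{prop:local} applies to every block with the score $t(k-\mu)$. Together with (\ref{cauchy}) it gives
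\[
\E^\theta e^{it(W-m)}=\exp\big(-u^2/2+\bo(\Lambda|u|(u^2+n\theta^2))\big).
\]
Since $\Lambda|u|$ is small, the error in the exponent is absorbed by $e^{-u^2/2}|K(\theta)|$. The range $|\theta|>R^{-1/2}$ is covered by (\ref{joint}). So (\ref{inversion}) yields
\[
|\varphi(u)-e^{-u^2/2}|\le C\Lambda|u|(1+u^2)e^{-u^2/4}+Cn^{-2}.
\]
For $|u|\le1/n$ we use instead $|\varphi(u)-e^{-u^2/2}|\le C|u|$, which follows from (\ref{moments}). For $|u|>c_3\Lambda^{-1/3}$ we use (\ref{phidecay}). Then (\ref{esseen}) with $T=c_2/\Lambda$ gives the bound $C\Lambda$. This proves Theorem \ref{thm:main}.\qed

\section{Sources over a Finite Alphabet}\label{sec:finite}

Let $q_k:=\sum_{|w|=k}p_w^2$ be the probability that two strings agree in their first $k$ symbols. From here on, constants may depend on the source.

\begin{thm}\label{thm:finite}
Let the alphabet be finite.
\begin{enumerate}
\item[(a)] If $q_k=o(k^{-4})$, then $\Delta_n\to0$.
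\item[(b)] If $q_k$ decays exponentially, then $\Delta_n=\bo(\log n/\sqrt n)$.
\item[(c)] There is a binary source with $q_k=\bo(k^{-4})$ for which no affine normalization of $L_n$ converges in distribution to $\cN$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show $s_2\ge c$. Fix $k\ge1$ and condition on the prefix $w$ of $\Xi$ of length $k-1$. If $np_w\le1$, then $D_n<k$ with probability at least $1/e$. Otherwise, with probability at least $1/|\Sigma|$ the string enters a child of $w$ with probability at least $1/(n|\Sigma|)$, so $D_n>k$ with probability at least $c$. Thus $\Prob(D_n\ne k)\ge c$ for all $k$, and $s_2\ge c$.

We have $\Prob(D_n>k)\le nq_k$. For an integer $T\ge\E D_n$ we have $s_3^3\le Ts_2^2+\E[D_n^3\Ind_{\{D_n>T\}}]$, and so
\[
\Lambda\le\frac C{\sqrt n}\Big(T+nT^3q_T+n\sum_{k\ge T}k^2q_k\Big).
\]
In (a), $\E D_n=\bo(n^{1/4})$, and $T=\lceil\varepsilon\sqrt n\rceil$ gives $\limsup\Lambda\le C\varepsilon$. In (b), take $T=\lceil C\log n\rceil$. Both claims now follow from Theorem \ref{thm:main}.

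For (c), let $j_r:=3^r$. Take independent fair bits and, for each $r\ge1$, insert $2^{j_r}$ zeros after the $4j_r$th fair bit. If the first $k$ symbols contain $b$ fair bits, then $q_k=2^{-b}$ and $k\le b+2\cdot2^{b/4}$. So $q_k=\bo(k^{-4})$. We have
\[
L_n=L_n'+\sum_r2^{j_r}M_r,
\]
where $L_n'$ is the path length for the fair bits alone, and $M_r$ counts the strings that share their first $4j_r$ fair bits with another string.

Let $n=4^{j_r}$ and $r\to\infty$. At the levels $4j_{r-1}$, $4j_r$ and $4j_{r+1}$ there are $n^{2/3}$, $n^2$ and $n^6$ equally likely words. So, with probability tending to one, $M_l=n$ for all $l<r$ and $M_l=0$ for all $l>r$. Moreover $M_r/2$ converges in distribution to a $\mathrm{Poisson}(1/2)$ variable $X$. The variable $L_n'$ is asymptotically normal with variance of order $n$ (see \cite{JR,KPS} or Theorem \ref{thm:special}). Along a subsequence, a shift of $L_n/\sqrt n$ therefore converges to $Y+2X$ with $Y$ centered normal. As $\Prob(Y+2X\ge x)\ge\Prob(X\ge x)-\Prob(Y<-x)$, this limit is neither normal nor constant. The convergence of types theorem completes the proof.
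\end{proof}

\section{Markov and Dynamical Sources}\label{sec:special}

Recall the conditions (Q), (R) and (A) of Section \ref{sec:model}.

\begin{thm}\label{thm:special}
Let the source satisfy (Q).
\begin{enumerate}
\item[(a)] We have $\E L_n=\frac1Hn\log n+\bo(n)$ and $\Delta_n=\bo(n^{-1/2})$. If $\sigma>0$, then $\V(L_n)\sim\sigma^2n\log n$. If $\sigma=0$, then $\V(L_n)\asymp n$.
\item[(b)] If (R) holds as well, then $\V(L_n)=\sigma^2n\log n+\bo(n\sqrt{\log n})$ and
\[
\Delta_n\asymp\V(L_n)^{-1/2}.
\]
\item[(c)] If (R) and (A) hold as well, then uniformly in $k\in\mathbb Z$
\[
\Prob(L_n=k)=\frac1{\sqrt{2\pi\V(L_n)}}\exp\Big(-\frac{(k-\E L_n)^2}{2\V(L_n)}\Big)+\bo\Big(\frac1{\V(L_n)}\Big).
\]
\end{enumerate}
\end{thm}

We need the moments of a passage time. Let $I_k:=-\log P_k$ and $\tau(\ell):=\min\{k:I_k\ge\ell\}$, so that $d(s)=\tau(\log n-\log s)$. The next lemma is a standard quasi-power argument, cf.\ \cite{Hwang,Vallee}.

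\begin{lem}\label{lem:tau}
Under (Q), for $j=1,2,3$ and $\ell\to\infty$,
\[
\E(\tau(\ell)-\ell/H)^j=\E(\sigma\sqrt\ell\,\cN)^j+\bo\big((1+\sigma\sqrt\ell)^{j-1}\big).
\]
The same holds for the absolute moments.
\end{lem}

\begin{proof}
By (Q), $\E e^{zI_k}=\exp(kU(1-z)+U_k(1-z))$ for small complex $z$. Taking $z<0$ shows $\max_{|w|=k}p_w\le Ce^{-ck}$, so $\tau(\ell)\le C(1+\ell)$. Note that $\{\tau(\ell)>k\}=\{I_k<\ell\}$, and put $a:=\ell/H$.

Let $\sigma>0$ and $Y_k:=(I_k-kH)/\sqrt{kU''(1)}$. Tilt the law of $Y_k$ by $e^{\pm y}$ and normalize. The resulting characteristic functions are $\exp(\pm iu-u^2/2+\bo((|u|+|u|^3)/\sqrt k))$ for $|u|\le c\sqrt k$. By (\ref{esseen}), the tilted laws are within Kolmogorov distance $\bo(k^{-1/2})$ of $\cN\pm1$. Undoing the tilt by partial integration gives
\[
|\Prob(Y_k<y)-\Phi(y)|\le Ck^{-1/2}e^{-|y|}.
\]
We use this with $y=(a-k)H/\sqrt{kU''(1)}$ for $a/2\le k\le2a$. Replacing $\sqrt k$ by $\sqrt a$ in $y$, we obtain
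\[
\big|\Prob(\tau(\ell)>x)-\Prob(a+\sigma\sqrt\ell\,\cN>x)\big|\le C\ell^{-1/2}e^{-c|x-a|/\sqrt\ell}
\]
for $a/2\le x\le2a$. By monotonicity and $0\le\tau(\ell)\le C(1+\ell)$, this extends to all real $x$ with a smaller $c$. Integration gives the claim.

Let $\sigma=0$. Then $U$ is linear. Otherwise $U(1-z)=Hz+\alpha z^l+\bo(|z|^{l+1})$ with $\alpha\ne0$ and $l\ge3$. From $|\E e^{zI_k}|\le\E e^{\mathrm{Re}(z)I_k}$ we get $\mathrm{Re}\,U(1-z)\le U(1-\mathrm{Re}\,z)$, and this fails for small non-real $z$ with $\alpha z^l>0$. So $\E e^{\pm c(I_k-kH)}\le C$ for all $k$, and $\tau(\ell)-a$ has uniformly exponential tails.
\end{proof}

We now prove Theorem \ref{thm:special}. We keep the notation of Section \ref{sec:limit} and put $b_n:=1+\sigma\sqrt{\log n}$.

\step{Step 1. Proof of (a).}
Apply Lemma \ref{lem:tau} to $D_n=\tau(\log n-\log\cE_n)$, conditionally on $\cE_n$. This gives
\[
\E[D_n\mid\cE_n]=(\log n-\log\cE_n)/H+\bo(1),
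\]
and hence the mean of $L_n$. It also gives $s_2\ge c$, because $\log\cE_n$ falls into two arbitrarily distant fixed intervals with probabilities bounded away from zero. The lemma further gives $s_3\le Cb_n$, and $\E\V(D_n\mid\cE_n)\ge c\log n$ if $\sigma>0$. So $s_2\asymp s_3\asymp b_n$ and $\Lambda\asymp n^{-1/2}$. Theorem \ref{thm:main} yields $\Delta_n=\bo(n^{-1/2})$ and $\V(L_n)\asymp nb_n^2$.

As $\tau(\ell)$ is monotone in $\ell$, we have $\E[|\tilde D-\tau|\mid\cE]\le C(1+|\log\cE|)$. Hence $\mu=\E\tau+\bo(1)$, and interpolation between $L_1$ and $L_3$ gives $\|\tilde D-\tau\|_2\le Cb_n^{3/4}$. Now $\omega^2=n\E\,Q(g)$, where $\sqrt{\E\,Q(\cdot)}$ is a seminorm and $Q(1)=1$. With (\ref{coercive}) we get
\[
\omega/\sqrt n=\|\tau-\mu\|_2+\bo(\|\tilde D-\tau\|_2).
\]
By Lemma \ref{lem:tau}, (\ref{trunc}) and (\ref{moments}), this proves (a). From now on assume (R). Then $|d(s)-\tau|\le C(1+|\log s|)$, so $\|\tilde D-\tau\|_3=\bo(1)$. This gives the variance in (b).

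\step{Step 2. The third cumulant.}
Split $W=W'+W''$ according to the scores $\tau-\mu$ and $(k\vee d(R))-\tau$. Every linear combination of these is a score. So Proposition \ref{prop:local} gives
\[
|\kappa_3(\alpha W'+\beta W'')|\le Cn(|\alpha|b_n+|\beta|)^3\qquad\text{for all real }\alpha,\beta.
\]
The coefficient of $\alpha^j\beta^{3-j}$ in this cubic form is therefore $\bo(nb_n^j)$. The coefficient of $\alpha^3$ is $\kappa_3(W')=n\E(\tau-\mu)^3$, which is $\bo(nb_n^2)$ by Lemma \ref{lem:tau}. Hence
\begin{equation}\label{k3}
\kappa_3(W)=\bo(\omega^2).
\end{equation}

\step{Step 3. One more term of the expansion.}
Let $\varepsilon_n$ denote any quantity of the form $(\log n)^C/n$. By Lemma \ref{lem:basic}(b), each block satisfies $\E(N_w+|W_w|)^4\le x_w(\log n)^C$, and likewise for the lower moments. For $|u|\le2\log n$ and $\sqrt n|\theta|\le\log n$, we expand $\log\E^\theta e^{itW_w}$ to third order in $t$ and sum over the blocks:
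\[
\log\E^\theta e^{it(W-m)}=-\frac{u^2}2+it(m(z)-m)-\frac{t^2}2(\tilde v(z)-\omega^2)+\frac{(it)^3}6\kappa_3(W)+\bo(\varepsilon_n).
\]
Here replacing the tilted third cumulant by $\kappa_3(W)$ costs $\bo(n|\theta||t|^3(\log n)^C)=\bo(\varepsilon_n)$. Each of the three middle terms is $\bo(\sqrt{\varepsilon_n})$, so we may linearize the exponential and insert it into (\ref{inversion}). Larger $|\theta|$ are negligible by (\ref{joint}). As in Step 3 of Section \ref{sec:limit}, the first of the three terms integrates to $it(\E\tilde L_n-n\mu-m)+\bo(\varepsilon_n)$ and the second to $\bo(\varepsilon_n)$.

The first term disappears when we center exactly. So, by (\ref{trunc}), (\ref{moments}) and (\ref{k3}), the characteristic function $\varphi_n$ of the standardized $L_n$ satisfies
\begin{equation}\label{edge}
|\varphi_n(u)-e^{-u^2/2}|\le C\omega^{-1}|u|^3e^{-u^2/2}+\varepsilon_n,\qquad|u|\le\log n .
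\end{equation}
For $\log n\le|u|\le c\sqrt n$ we have $\varphi_n(u)=\bo(n^{-10})$, by (\ref{phidecay}) and (\ref{trunc}).

\step{Step 4. Large frequencies.}
We show that, for some $t_0>0$,
\begin{equation}\label{large}
|\E e^{itL_n}|\le C\sqrt n\,e^{-cnt^2},\qquad|t|\le t_0,
\end{equation}
and that under (A) we may take $t_0=\pi$. By the two parts of (R),
\[
\Prob(x_\tau<\varepsilon)\le\sum_{v\text{ heavy}}\sum_ap_{va}^\gamma(\varepsilon/n)^{1-\gamma}
\le C\varepsilon^{1-\gamma}\,\E\sum_{k<\tau}x_k^{\gamma-1}\le C\varepsilon^{1-\gamma}.
\]
So for a small fixed $\varepsilon$, at least $n/2$ nodes $w\in\cS$ have $\varepsilon\le x_w\le1$. Let $J_j$ be the number of these with $N_w=j$. Given $(N_w)_{w\in\cS}$, the path length is a constant plus the sum of the independent path lengths of the subtries at the $w\in\cS$ with $N_w\ge2$.

By (R), every node has a child of conditional probability at least $c$. So two strings from any subsource agree in $k$ symbols with probability between $c^{2k}$ and $C\rho^k$. Hence there are constants $k_1<k_2$ such that their path length falls into each of $[0,k_1]$ and $(k_1,k_2]$ with probability at least $c$. Its characteristic function thus has modulus at most $e^{-ct^2}$ for $|t|\le t_0$.

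Under (A), three strings have the depths $(1,3,3)$ with probability at least $c$, and likewise the depths $(2,3,3)$. The path lengths are $7$ and $8$, so the same bound holds for $|t|\le\pi$.

With $j=2$ or $j=3$, respectively, we get
\[
|\E e^{itL_n}|\le\E[e^{-ct^2J_j}\mid N=n]\le C\sqrt n\,\E e^{-ct^2J_j}.
\]
In the Poisson model $J_j$ is a sum of at least $n/2$ independent indicators, each with mean at least $c$. This proves (\ref{large}).

\step{Step 5. Proof of (b) and (c).}
The range $|u|\ge c\sqrt n$ corresponds to $|t|\ge c/b_n$, where (\ref{large}) is $\bo(n^{-10})$. Apply (\ref{esseen}) with $T=t_0\sqrt{\V(L_n)}$. For $|u|\le1/n$ use $|\varphi_n(u)-e^{-u^2/2}|\le u^2$, and elsewhere use Steps 3 and 4. This gives $\Delta_n\le C/\omega$.

Conversely, $L_n$ is integer valued. By Chebyshev's inequality it has an atom of size at least $c/\omega$, so $\Delta_n\ge c/\omega$. This proves (b).

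Under (A), Steps 3 and 4 show that the integral of $|\varphi_n(u)-e^{-u^2/2}|$ over $|u|\le\pi\sqrt{\V(L_n)}$ is $\bo(1/\omega)$. Fourier inversion gives (c).\qed

\section{Comparison with other approaches}

The contraction method of \cite{LNS13,LNS15} uses one recurrence for each state of the chain, and needs asymptotic expansions of the mean and the variance as input. A general source has a different subsource at every node, and such expansions need not exist. Propositions \ref{prop:var}, \ref{prop:local} and \ref{prop:decay} hold for all subsources with the same constants, and use no asymptotics.

The path length is also a nearest neighbor statistic for an ultrametric. General normal approximation theorems for such statistics, such as \cite{Chatterjee,LSY}, require moments beyond the third and a separate lower bound on the variance. For tries, Theorem \ref{thm:main} needs only the third moment and supplies the variance bound itself.

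Like the classical Berry--Esseen inequality, (\ref{intro}) need not be sharp for a given source. By Theorem \ref{thm:special} it is sharp for fair bits, and it exceeds the true order by a factor $\sqrt{\log n}$ for the sources of \cite{LNS13}. We do not claim a necessary and sufficient condition for asymptotic normality.

\begin{thebibliography}{99}\small
\bibitem{CV} E.~Cesaratto and B.~Vall\'ee. Gaussian distribution of trie depth for strongly tame sources. \emph{Combin. Probab. Comput.} 24 (2015), 54--103.
\bibitem{Chatterjee} S.~Chatterjee. A new method of normal approximation. \emph{Ann. Probab.} 36 (2008), 1584--1610.
\bibitem{CFV} J.~Cl\'ement, P.~Flajolet and B.~Vall\'ee. Dynamical sources in information theory: a general analysis of trie structures. \emph{Algorithmica} 29 (2001), 307--369.
\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.
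\bibitem{FH} M.~Fuchs and H.-K.~Hwang. Dependence between path-length and size in random digital trees. arXiv:1701.02397.
\bibitem{Hwang} H.-K.~Hwang. On convergence rates in the central limit theorems for combinatorial structures. \emph{European J. Combin.} 19 (1998), 329--343.
\bibitem{HJ} H.-K.~Hwang and S.~Janson. Local limit theorems for finite and infinite urn models. \emph{Ann. Probab.} 36 (2008), 992--1022.
\bibitem{JR} P.~Jacquet and M.~R\'egnier. Normal limiting distribution for the size and the external path length of tries. INRIA Research Report 827, 1988.
\bibitem{JS} P.~Jacquet and W.~Szpankowski. Analytical depoissonization and its applications. \emph{Theoret. Comput. Sci.} 201 (1998), 1--62.
\bibitem{Janson} S.~Janson. Central limit theorems for additive functionals and fringe trees in tries. arXiv:2003.02725.
\bibitem{KPS} P.~Kirschenhofer, H.~Prodinger and W.~Szpankowski. On the variance of the external path length in a symmetric digital trie. \emph{Discrete Appl. Math.} 25 (1989), 129--143.
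\bibitem{LSY} R.~Lachi\`eze-Rey, M.~Schulte and J.~E.~Yukich. Normal approximation for stabilizing functionals. arXiv:1702.00726.
\bibitem{Leckey} K.~Leckey. \emph{Probabilistic Analysis of Radix Algorithms on Markov Sources}. Dissertation, Goethe University Frankfurt, 2015.
\bibitem{LNS13} K.~Leckey, R.~Neininger and W.~Szpankowski. Towards more realistic probabilistic models for data structures: the external path length in tries under the Markov model. \emph{Proc. SODA 2013}; arXiv:1207.0302.
\bibitem{LNS15} K.~Leckey, R.~Neininger and W.~Szpankowski. A limit theorem for radix sort and tries with Markovian input. arXiv:1505.07321.
\bibitem{NR} R.~Neininger and L.~R\"uschendorf. A general limit theorem for recursive algorithms and combinatorial structures. \emph{Ann. Appl. Probab.} 14 (2004), 378--418.
\bibitem{Vallee} B.~Vall\'ee. Dynamical sources in information theory: fundamental intervals and word prefixes. \emph{Algorithmica} 29 (2001), 262--306.
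\end{thebibliography}
\end{document}
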